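\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\mult}{\mathsf{m}}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Separation of noncommutative differential calculus on quantum spaces of arbitrary rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bachmaier and Blohmann found that central functions on quantum Minkowski space obey a chain rule with Jackson derivatives in two nonlinear variables. They asked why this happens and whether it happens on other quantum spaces. We answer both questions. The plane wave of a quantum space, with arbitrary noncommutative momentum, separates in $r$ variables if and only if the antipode satisfies a commutation condition and the squared scaling operator is a differential operator of order at most $r$. The first condition holds on every multiplicity free space. We establish the chain rule on all quantum spaces of Hermitian type, including quantum Euclidean space of any dimension and the two exceptional spaces, and on the reflection equation algebra of every Hecke symmetry. For the spaces of Hermitian type and for quantum Minkowski space, we prove that the rank is the largest number of commuting separated variables whose symmetric functions are polynomials. Plane waves of the quantum Klein-Gordon equation are obtained in closed form for every dimension and momentum.
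\end{abstract}

\section{Introduction}

\subsection{Wave equations on quantum spaces}

A quantum space replaces the polynomial functions on a vector space by a noncommutative algebra with a quantum group of symmetries. Partial derivatives were first constructed on quantum planes \cite{WZ}, quantum Euclidean spaces (see \cite{OZ}) and quantum Minkowski space \cite{OSWZ}. Majid showed that such derivatives come from a braided addition law \cite{Majid93}. Two large families of examples are now available. The spaces of Hermitian type \cite{SV,SSV} comprise rectangular, symmetric and antisymmetric quantum matrices, the quantum Euclidean spaces, and two exceptional spaces. The quantum matrix algebras of Hecke symmetries \cite{IOP,GPS} comprise the reflection equation algebras, among them quantum Minkowski space.

Field equations are easy to write down on these spaces and hard to solve, because moving a derivative past one coordinate produces the others. Even for plane waves, the explicit formulas of \cite{Wachter} are multiple sums over ordered monomials, in dimension at most four. On the quantum light cone a closed form was given by Meyer \cite{Meyer}.

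\subsection{The noncommutative chain rule}

Bachmaier and Blohmann \cite{BB} removed this difficulty for the central elements of quantum Minkowski space. They wrote the time coordinate and the four-square as
\begin{equation}
\label{eq:BBvariables}
 x_0=\xi_++\xi_-\,,\qquad x^2=(q+q^{-1})^2\,\xi_+\xi_-\,,
\end{equation}
and proved the chain rule \cite[Proposition~3]{BB}
\begin{equation}
\label{eq:BB}
 \nabla f(\xi_+,\xi_-)=\frac{\partial_{q^2}f}{\partial_{q^2}\xi_+}\nabla\xi_+
 +\frac{\partial_{q^2}f}{\partial_{q^2}\xi_-}\nabla\xi_-\,,
\end{equation}
in which the outer derivatives are Jackson derivatives. Their proof is a computation with explicit $4\times4$ matrices. They left open which property of the space makes it work, and whether other quantum spaces have that property.

We know of no extension of Eq.~\eqref{eq:BB} in the literature, but several results are close to it. Isaev and Pyatov \cite{IP} showed that, in the Heisenberg double of $GL_q(n)$ type, the spectral components of the quantum group matrix shift single eigenvalues of the reflection equation matrix by $q^2$. Our Eq.~\eqref{eq:shift} is the counterpart of their relation for differentials. The action of invariant differential operators is studied in \cite{GPeS} for reflection equation algebras and in \cite{LSS} for three series of quantum matrices. Shklyarov, Sinel'shchikov and Vaksman \cite{ShSV} expressed the Bergman kernel of the quantum matrix ball as an infinite product of commuting kernels, which anticipates our factorization of the plane wave in the case of rectangular matrices. Finally, the scaling operator of quantum Euclidean space is known to be a differential operator of second order \cite[Eq.~(3.6)]{OZ}. We will see that this order is what fixes the number of variables in Eq.~\eqref{eq:BB}.

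\subsection{Structure, main results, notation}

Sec.~\ref{sec:Calculus} sets up the calculus for an arbitrary braiding and introduces plane waves. Sec.~\ref{sec:Compute} is devoted to the chain rule
\begin{equation}
\label{eq:chain}
 df=\sum_{i=1}^r d\xi_i\,\frac{\partial_{q^2}f}{\partial_{q^2}\xi_i}
\end{equation}
for symmetric polynomials in $r$ commuting variables. We first characterize it in terms of plane waves (Proposition~\ref{th:criterion}). There are then three main results.
\begin{itemize}
\item Proposition~\ref{th:main} gives necessary and sufficient conditions, on the antipode and on the scaling operator, for the plane wave of a quantum space to separate in $r$ variables.
\item Propositions~\ref{th:Hermitian} and~\ref{th:matrix} prove Eq.~\eqref{eq:chain} on every space of Hermitian type and every quantum matrix algebra of rank $r$. They hold for arbitrary noncommutative momentum, whereas Eq.~\eqref{eq:BB} is the case of $2\times2$ matrices and a momentum at rest. Hecke symmetries of super type are included, with additional variables of base $q^{-2}$.
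\item Proposition~\ref{th:bound} shows that, on a space without zero divisors, the number $r$ cannot be exceeded by any commuting separated variables whose symmetric functions are polynomials, homogeneous or not.
\end{itemize}
Sec.~\ref{sec:Wave} applies these results to wave equations, and Sec.~\ref{sec:Conclusion} discusses their scope. The published facts on the two families of examples that we use are stated in Appendix~\ref{sec:App}.

Notation: The parameter $q$ is positive and different from $1$. We put
\begin{equation*}
 (n)_{q^2}=\frac{q^{2n}-1}{q^2-1}\,,\qquad
 \exp_q(z)=\sum_{n\ge0}\frac{z^n}{(1)_{q^2}\cdots(n)_{q^2}}\,,
\end{equation*}
so that
\begin{equation}
\label{eq:qexp}
 \exp_q(q^2z)=\bigl(1+(q^2-1)z\bigr)\exp_q(z)\,.
\end{equation}
The letter $u$ denotes a central formal variable, and $w:=(q^2-1)u$. Repeated coordinate indices are summed.

\section{Differential calculus on quantum spaces}
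\label{sec:Calculus}

\subsection{Quantum spaces}

Let $V$ be a finite dimensional complex vector space with basis $x_\mu$, and let $\Psi$ be an invertible operator on $V\otimes V$ satisfying the braid relation. We write $\Psi_i$ for its action on the factors $i,i+1$ of $V^{\otimes n}$. A reduced expression of a permutation $\sigma$ defines a product $\Psi_\sigma$ of these operators, and $\Sym_n:=\sum_\sigma\Psi_\sigma$ is the braided symmetrizer.

\begin{Definition}
The quantum space of $(V,\Psi)$ is the graded algebra $\X$ with components $\X_n=V^{\otimes n}/\ker\Sym_n$. It is multiplicity free if each $\X_n$ is a direct sum of pairwise non-isomorphic simple modules over some algebra of operators on $V^{\otimes n}$ commuting with all $\Psi_i$.
\end{Definition}

In other words, $\X$ is the Nichols algebra of $(V,\Psi)$. We recall its standard properties \cite{Majid,HS}. It is a braided Hopf algebra with product $\mult$, coproduct $\Delta$ and bijective antipode $S$, and $\Delta x=x\otimes1+1\otimes x$ for $x\in V$. The antipode and the components $\Delta_{k,l}:\X_{k+l}\to\X_k\otimes\X_l$ are induced by linear combinations of braids which do not depend on $(V,\Psi)$. They satisfy
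\begin{gather}
 (\Sym_k\otimes\Sym_l)\,\Delta_{k,l}=\Sym_{k+l}\,,\label{eq:DeltaSym}\\
 S\,\mult=\mult\,(S\otimes S)\,\Psi\,,\qquad \Delta\,S=(S\otimes S)\,\Psi\,\Delta\,.\label{eq:antipode}
\end{gather}
Since $\Sym_n$ is injective on $\X_n$, every $\Delta_{k,l}$ is injective.

The two families mentioned in the introduction are described in Appendix~\ref{sec:App}. A space of Hermitian type has a rank $r$. A quantum matrix algebra has a birank $(r|s)$, and is said to have rank $r$ if $s=0$.

\subsection{Noncommutative differential calculus}

The module of one-forms is $\Omega=V\otimes\X$, where we write $dx\,f$ for $x\otimes f$. Left multiplication is defined by the braiding,
\begin{equation*}
 f\,dx_\nu=\Psi(f\otimes x_\nu)=:dx_\mu\,L^\mu{}_\nu(f)\,.
\end{equation*}
The differential is $d:=\Delta_{1,n-1}$ on $\X_n$, and the partial derivatives are given by $df=dx_\mu\,\partial^\mu f$ \cite{Majid93}. Multiplicativity of $\Delta$ says that $d$ is a derivation, or equivalently
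\begin{equation}
\label{eq:Leibniz}
 \partial^\mu(fg)=(\partial^\mu f)\,g+L^\mu{}_\nu(f)\,\partial^\nu g\,.
\end{equation}
With $\deg dx=1$, the map $d$ preserves degrees, and its kernel consists of the constants.

The scaling operator $\kappa$ is multiplication by $q^n$ on $\X_n$. A differential operator of order at most $r$ is a sum of maps $f\mapsto a\,\partial^{\mu_1}\cdots\partial^{\mu_j}f$ with $a\in\X$ and $j\le r$.

\subsection{Momenta and plane waves}

\begin{Definition}
Let $d$ be a derivation from an algebra $B$ to a $B$-bimodule. A plane wave in $B$ is a series $\psi(u)=1+tu+\dots\in B[[u]]$ such that
\begin{equation}
\label{eq:plane}
 d\psi(u)=u\,dt\,\psi(u)\,.
\end{equation}
\end{Definition}

The momentum algebra $\Pcal$ is the graded dual of $\X$, with product $pp'=(p\otimes p')\Delta$. It is the quantum space of $(V^*,\Psi^T)$ and is generated by the basis $p^\mu$ dual to $x_\mu$. The roles of $\X$ and $\Pcal$ are symmetric.

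We identify the ordinary tensor product $\X\otimes\Pcal$ with the linear maps $\X\to\X$ that vanish in large degrees. Its product is then the convolution $g*g'=\mult(g\otimes g')\Delta$. We equip it with the derivation $d\otimes\id$, again denoted by $d$. Let $\pi_n$ be the projection onto $\X_n$, so that $\pi_1=x_\mu\otimes p^\mu=:x\cdot p$. Both $d\pi_n$ and $d\pi_1\,\pi_{n-1}$ are the map $\Delta_{1,n-1}$. Hence Majid's braided exponential
\begin{equation*}
 \psi(u)=\sum_{n\ge0}\pi_nu^n
\end{equation*}
is a plane wave in $\X\otimes\Pcal$. We call it the \emph{universal plane wave}.

Let $\Ecal$ be the subalgebra of $\X\otimes\Pcal$ generated by the $\pi_n$. The elements of its component $\Ecal_n$ are endomorphisms of $\X_n$ induced by linear combinations of braids. If $\X$ is multiplicity free, then by Schur's lemma these endomorphisms and $S$ are scalar on every simple summand.

A \emph{classical momentum} is a character $\chi$ of $\Pcal$. A linear form on $\Pcal$ is a sequence $h_n\in\X_n$, and it is a character when $h_0=1$ and $\Delta_{k,l}h_{k+l}=h_k\otimes h_l$. Let $h_0=1$ and $t=h_1$. By Eq.~\eqref{eq:DeltaSym} and the injectivity of the symmetrizers, being a character is equivalent to either of the conditions
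\begin{equation}
\label{eq:classical}
 dh_n=dt\,h_{n-1}\ \text{ for all }n\ge1\,,\qquad\quad
 \Sym_nh_n=t^{\otimes n}\ \text{ for all }n\ge1\,.
\end{equation}
The homomorphism $\id\otimes\chi:\X\otimes\Pcal\to\X$ commutes with $d$. It sends a map $g$ to $\sum_n g(h_n)$, and the universal plane wave to the plane wave $\sum_n h_nu^n$.

\section{Computation in noncommutative calculus}
\label{sec:Compute}

\subsection{Separated systems}

In general the separating variables do not belong to the algebra. Only their symmetric functions do, so we first formulate the chain rule without roots.

Let $\Lambda_r$ be the algebra of symmetric polynomials in $\xi_1,\dots,\xi_r$, with elementary symmetric polynomials $e_k$. Let $T_i$ be the substitution $\xi_i\mapsto q^2\xi_i$, and abbreviate the Jackson derivative by
\begin{equation*}
 D_if:=\frac{\partial_{q^2}f}{\partial_{q^2}\xi_i}=\frac{T_if-f}{(q^2-1)\xi_i}\,.
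\end{equation*}
The polynomials symmetric in $\xi_2,\dots,\xi_r$ form the algebra
\begin{equation}
\label{eq:LambdaPrime}
 \Lambda_r'\cong\Lambda_r[\zeta]\Big/\prod_{i=1}^r(\xi_i-\zeta)\,,\qquad \xi_1\leftrightarrow\zeta\,.
\end{equation}
The elements $D_1e_k=\sum_{j<k}(-\xi_1)^je_{k-1-j}$, $1\le k\le r$, are a basis of $\Lambda_r'$ over $\Lambda_r$. So for $f\in\Lambda_r$ there are unique $f_1,\dots,f_r\in\Lambda_r$ such that
\begin{equation*}
 D_if=\sum_{k=1}^r(D_ie_k)\,f_k
\end{equation*}
holds for $i=1$, and then by symmetry for all $i$.

\begin{Definition}
\label{def:separated}
A separated system in $r$ variables is a homomorphism $\Lambda_r\to B$, which we suppress in the notation, such that
\begin{equation}
\label{eq:rootfree}
 df=\sum_{k=1}^r de_k\,f_k\qquad\text{for all }f\in\Lambda_r\,.
\end{equation}
Its variables are independent if the homomorphism is injective. A plane wave separates in $r$ variables if it is the image of $\prod_{i=1}^r\exp_q(u\xi_i)$ under such a system.
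\end{Definition}

To recover the usual form, extend the right coefficients of the bimodule from $\Lambda_r$ to $\CC[\xi_1,\dots,\xi_r]$ and invert the differences $\xi_i-\xi_j$. The matrix $(D_ie_k)$ has the Vandermonde determinant up to sign. The equations $de_k=\sum_i d\xi_i\,D_ie_k$ therefore define the forms $d\xi_i$, and Eq.~\eqref{eq:rootfree} becomes Eq.~\eqref{eq:chain}.

\subsection{From plane waves to the chain rule}

For a plane wave $\psi$ in $B$, define elements $e_k\in B$ by
\begin{equation}
\label{eq:E}
 \psi(q^2u)=E(w)\,\psi(u)\,,\qquad E(w)=\sum_{k\ge0}e_kw^k\,.
\end{equation}
Then $e_0=1$ and $e_1=t$. Since $q^{2n}\neq1$ for $n\ge1$, Eq.~\eqref{eq:E} also determines $\psi$ from $E$. Thus the two series have coefficients that generate the same algebra $C$.

Suppose that $C$ is commutative. It is then a quotient of the ring $\Lambda=\CC[e_1,e_2,\dots]$ of symmetric functions in infinitely many variables. The $C$-bimodule $M=C\,dt\,C$ is a module over $\Lambda[\zeta]$, where $\Lambda$ acts by right multiplication and
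\begin{equation*}
 \omega\cdot\zeta:=\frac{t\omega-\omega t}{q^2-1}\,.
\end{equation*}
Define a homomorphism $\tau$ and a linear map $\delta$ from $\Lambda$ to $\Lambda[\zeta]$ by
\begin{equation}
\label{eq:tau}
 \tau E(w)=\frac{1+q^2w\zeta}{1+w\zeta}\,E(w)\,,\qquad
 \delta f=\frac{\tau f-f}{(q^2-1)\zeta}\,.
\end{equation}
The substitution $\tau$ is of the kind known in soliton theory as a Miwa shift. We have
\begin{equation}
\label{eq:delta}
 \delta E(w)=\frac{w}{1+w\zeta}\,E(w)\,,\qquad
 \delta(fg)=(\delta f)\,g+(\tau f)\,\delta g\,.
\end{equation}

\begin{Proposition}
\label{th:universal}
If the coefficients of a plane wave commute, then for $f\in\Lambda$ and $\omega\in M$,
\begin{equation*}
 f\omega=\omega\cdot\tau f\,,\qquad df=dt\cdot\delta f\,.
\end{equation*}
\end{Proposition}

\begin{proof}
Differentiating $\psi t=t\psi$ with Eq.~\eqref{eq:plane} gives
\begin{equation*}
 u\,dt\,\psi\,t+\psi\,dt=dt\,\psi+u\,t\,dt\,\psi\,.
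\end{equation*}
Hence $\psi(u)\,\omega\,\psi(u)^{-1}=\omega\cdot(1+w\zeta)$ for $\omega=dt$. All left and right multiplications by elements of $C$ commute with each other, so this holds for every $\omega\in M$. Comparing the identities for $q^2u$ and $u$, we get $E(w)\,\omega=\omega\cdot\tau E(w)$. This proves the first formula on the generators of $\Lambda$, and hence in general.

Next we differentiate Eq.~\eqref{eq:E} and cancel $\psi(u)$ on the right:
\begin{equation*}
 dE=q^2u\,dt\,E-u\,E\,dt=u\,dt\cdot(q^2E-\tau E)=dt\cdot\frac{w}{1+w\zeta}\,E\,.
\end{equation*}
So $d$ and $f\mapsto dt\cdot\delta f$ agree on the generators. By Eq.~\eqref{eq:delta} and the first formula, the latter map is a derivation, too.
\end{proof}

The Jackson derivatives appear as soon as the series $E$ terminates.

\begin{Proposition}
\label{th:criterion}
Every separated system maps $\prod_i\exp_q(u\xi_i)$ to a plane wave. A plane wave separates in $r$ variables if and only if its coefficients commute and the series $E$ of Eq.~\eqref{eq:E} is a polynomial of degree at most $r$.
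\end{Proposition}

\begin{proof}
By Eq.~\eqref{eq:qexp}, the series $\psi=\prod_i\exp_q(u\xi_i)$ satisfies Eq.~\eqref{eq:E} with $E(w)=\prod_i(1+w\xi_i)$. Moreover, $D_i\psi=u\psi=(D_ie_1)\,u\psi$. Thus Eq.~\eqref{eq:rootfree} gives $d\psi=u\,de_1\,\psi$. This proves the first statement and the necessity of the conditions.

Conversely, assume the conditions. Then $\Lambda\to B$ factors through $\Lambda_r$, and it sends $\prod_i\exp_q(u\xi_i)$ to $\psi$ because $E$ determines $\psi$. Since $e_{r+1}=0$, Proposition~\ref{th:universal} and Eq.~\eqref{eq:delta} yield
\begin{equation*}
 0=de_{r+1}=dt\cdot\sum_{j=0}^r(-\zeta)^je_{r-j}=dt\cdot\prod_{i=1}^r(\xi_i-\zeta)\,.
\end{equation*}
So $M$ is a module over the algebra $\Lambda_r'$ of Eq.~\eqref{eq:LambdaPrime}. For $\zeta=\xi_1$ the map $\tau$ becomes $T_1$, and therefore $\delta$ becomes $D_1$. We conclude that
\begin{equation*}
 df=dt\cdot D_1f=\sum_k(dt\cdot D_1e_k)\,f_k=\sum_k de_k\,f_k\,.\qedhere
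\end{equation*}
\end{proof}

Lagrange interpolation in $\zeta$ now gives the differentials of the variables and their commutation relations,
\begin{equation}
\label{eq:shift}
 d\xi_i=dt\cdot\prod_{j\ne i}\frac{\zeta-\xi_j}{\xi_i-\xi_j}\,,\qquad f\,d\xi_i=d\xi_i\,T_if\,.
\end{equation}
If the second relation is adopted for non-symmetric $f$ as well, Eq.~\eqref{eq:chain} extends $d$ to a derivation on all polynomials in the $\xi_i$. This is the form in which the rule is stated in \cite{BB}.

For independent variables in $\X$ with $t\in V$, the extension of coefficients loses nothing. Indeed, $dt\,f=t\otimes f$ is nonzero for $0\ne f\in\Lambda_r$, and every nonzero ideal of $\Lambda_r'$ contains such an $f$. Thus $M\cong\Lambda_r'$, and the $d\xi_i$ are linearly independent.

\subsection{The antipode and the scaling operator}

For the universal plane wave, the two conditions of Proposition~\ref{th:criterion} can be read off from the quantum space.

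\begin{Proposition}
\label{th:main}
The universal plane wave of $\X$ separates in $r$ variables if and only if
\begin{itemize}
\item[(i)] the antipode commutes, under composition, with all maps $\pi_k*\pi_l$, and
\item[(ii)] $\kappa^2$ is a differential operator of order at most $r$.
\end{itemize}
Condition (i) holds whenever $\X$ is multiplicity free. If (i) and (ii) hold, every homomorphism of $\Pcal$ into an algebra $P$ gives a separated system in $\X\otimes P$.
\end{Proposition}

\begin{proof}
We use a braided version of Gelfand's trick. The braiding interchanges the degrees of the two factors, so Eqs.~\eqref{eq:antipode} give
\begin{equation*}
\begin{split}
 S\circ(\pi_k*\pi_l)&=\mult\,(S\otimes S)\,\Psi\,(\pi_k\otimes\pi_l)\,\Delta\\
 &=\mult\,(\pi_l\otimes\pi_k)\,(S\otimes S)\,\Psi\,\Delta=(\pi_l*\pi_k)\circ S\,.
\end{split}
\end{equation*}
As $S$ is bijective, (i) is equivalent to $\pi_k*\pi_l=\pi_l*\pi_k$ for all $k,l$. On a multiplicity free space, $S$ and $\pi_k*\pi_l$ are scalar on every summand, so (i) holds.

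For $g=a\otimes p^{\mu_1}\cdots p^{\mu_j}$, coassociativity gives $g*\id=a\,\partial^{\mu_j}\cdots\partial^{\mu_1}$. Since the $p^\mu$ generate $\Pcal$, the differential operators of order at most $r$ are exactly the maps $g*\id$ with $g$ vanishing in degrees above $r$. The equation $g*\id=\kappa^2$ has the unique solution $g=\kappa^2*S$. On the other hand, $\psi(u)$ acts on $\X_n$ as $u^n$ and its convolution inverse acts as $u^nS$. Hence $(q^2-1)^ke_k$ is the restriction of $\kappa^2*S$ to $\X_k$. So (ii) says that $e_k=0$ for $k>r$, and Proposition~\ref{th:criterion} applies.

Finally, a homomorphism $\Pcal\to P$ commutes with $d\otimes\id$ and therefore preserves Eq.~\eqref{eq:rootfree}.
\end{proof}

\subsection{Restriction to the diagonal}

In the examples we will determine $\Ecal$ completely. This verifies both conditions at once and also proves that the variables are independent. The method imitates Chevalley's restriction theorem.

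To include the super case, fix $r,s\ge0$. Put $q_i=q$ for $i\le r$ and $q_i=q^{-1}$ for $r<i\le r+s$. By Eq.~\eqref{eq:qexp}, the series $\prod_i\exp_{q_i}(u\xi_i)$ satisfies Eq.~\eqref{eq:E} with
\begin{equation}
\label{eq:superE}
 E(w)=\prod_{i\le r}(1+w\xi_i)\prod_{j>r}(1-w\xi_j)^{-1}\,.
\end{equation}
Its coefficients generate the algebra $\Lambda_{r|s}$ of supersymmetric polynomials, and $\Lambda_{r|0}=\Lambda_r$.

\begin{Proposition}
\label{th:diagonal}
Let $\X$ be multiplicity free, with at most $\dim(\Lambda_{r|s})_n$ simple summands in degree $n$. Assume that $z_1,\dots,z_{r+s}\in V$ and $y^1,\dots,y^{r+s}\in V^*$ satisfy $y^i(z_j)=\delta^i_j$ and, for $i\le j$,
\begin{equation}
\label{eq:ordered}
 \Psi(z_i\otimes z_j)=q_i^{2\delta_{ij}}z_j\otimes z_i\,,\qquad
 \Psi^T(y^i\otimes y^j)=q_i^{2\delta_{ij}}y^j\otimes y^i\,.
\end{equation}
Then there is an isomorphism $\Ecal\cong\Lambda_{r|s}$ that takes the universal plane wave to $\prod_i\exp_{q_i}(u\xi_i)$, and $\Ecal_n$ consists of all maps that are scalar on each summand of $\X_n$. Moreover,
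\begin{equation}
\label{eq:Theta}
 \exp_{q_1}(uz_1)\cdots\exp_{q_{r+s}}(uz_{r+s})
\end{equation}
is the plane wave of a classical momentum $\chi$, and $\id\otimes\chi$ is injective on $\Ecal$.
\end{Proposition}

\begin{proof}
The first of Eqs.~\eqref{eq:ordered} reads $z_i\,dz_j=q_i^{2\delta_{ij}}dz_j\,z_i$. For $i=j$ it gives $d\exp_{q_j}(uz_j)=u\,dz_j\exp_{q_j}(uz_j)$. For $i<j$ it lets us move $dz_j$ to the left of all earlier factors of~\eqref{eq:Theta}. So this product is a plane wave with $t=\sum_iz_i$, and by Eq.~\eqref{eq:classical} it comes from a classical momentum $\chi$.

Now apply the same argument to $\Pcal$ and the elements $c_iy^i$, for arbitrary $c\in\CC^{r+s}$. It produces a character $\chi'_c$ of $\X$ with $\chi'_c(z_i)=c_i$. The values of $\chi'_c\circ(\id\otimes\chi)$ on $\Ecal$ are polynomials in $c$. Renaming $c_i$ as $\xi_i$, we obtain a graded homomorphism
\begin{equation*}
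 \Ecal\longrightarrow\CC[\xi_1,\dots,\xi_{r+s}]\,,\qquad
 \psi(u)\longmapsto\prod_i\exp_{q_i}(u\xi_i)\,,
\end{equation*}
with image $\Lambda_{r|s}$. Therefore
\begin{equation*}
 \dim(\Lambda_{r|s})_n\le\dim\Ecal_n\le\#\{\text{summands of }\X_n\}\le\dim(\Lambda_{r|s})_n\,.
\end{equation*}
All three inequalities are equalities. The homomorphism is thus injective, and so is $\id\otimes\chi$ on $\Ecal$, through which it factors.
\end{proof}

Characters of quantized nilpotent algebras supported on orthogonal roots, such as those in the next proof, were classified by Heckenberger and Kolb \cite{HK}. We will not need their classification.

\subsection{Spaces of Hermitian type}

Here the coordinates $x_\beta$ are indexed by a set of roots $\Phi$, which contains the orthogonal roots $\gamma_1,\dots,\gamma_r$ of Appendix~\ref{sec:AppH}.

\begin{Proposition}
\label{th:Hermitian}
On a quantum space of Hermitian type and rank $r$, the universal plane wave separates in $r$ independent variables. So does the plane wave in $\X$ of a classical momentum with $t=x_{\gamma_1}+\dots+x_{\gamma_r}$. In the latter case the symmetric functions of the variables have a basis consisting of one element from each simple summand of $\X$.
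\end{Proposition}

\begin{proof}
By (H2), $\X$ is multiplicity free with $\dim(\Lambda_r)_n$ summands in degree $n$. We check Eqs.~\eqref{eq:ordered} for $z_i=x_{\gamma_i}$ and the corresponding elements $y^i$ of the dual basis.

The sum of two elements of $\Phi$ is never a root, so their inner product is nonnegative. Let $i\le j$ and $\beta+\beta'=\gamma_i+\gamma_j$ with $\beta,\beta'\in\Phi$. For $l<i$ we have $(\beta,\gamma_l)+(\beta',\gamma_l)=0$, so both terms vanish. The minimality of $\gamma_i$ in (H3) then implies
\begin{equation}
\label{eq:minimal}
 \beta\ge\gamma_i\,,\qquad\beta'\ge\gamma_i\,.
\end{equation}

Now consider the triangular form~\eqref{eq:triangular} of the braiding. A correction term in $\Psi(x_{\gamma_i}\otimes x_{\gamma_j})$ would have a second factor of weight $\gamma_i-\alpha<\gamma_i$, which~\eqref{eq:minimal} excludes. Likewise, $x_{\gamma_i}\otimes x_{\gamma_j}$ could be a correction term in $\Psi(x_\beta\otimes x_{\beta'})$ only if $\beta'=\gamma_i-\alpha$, which is excluded as well. So it occurs only as the leading term of $\Psi(x_{\gamma_j}\otimes x_{\gamma_i})$. Since $(\gamma_i,\gamma_j)=2\delta_{ij}$, both of Eqs.~\eqref{eq:ordered} follow.

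Proposition~\ref{th:diagonal} with $s=0$ and Proposition~\ref{th:criterion} give the first two statements. The basis is the image of the projections onto the summands under the injective map $\id\otimes\chi$.
\end{proof}

\subsection{Quantum matrix algebras}

A general quantum matrix algebra need not contain elements satisfying Eqs.~\eqref{eq:ordered}. We will show instead that $\Ecal$ depends only on the birank. The notation is that of Appendix~\ref{sec:AppM}, and $A_k$ denotes the antisymmetrizer of the Hecke algebra acting on $W^{\otimes k}$.

\begin{Proposition}
\label{th:matrix}
Let $\X$ be a quantum matrix algebra of birank $(r|s)$.
\begin{itemize}
\item[(a)] $\X$ is multiplicity free, and $\Ecal\cong\Lambda_{r|s}$ with $\psi(u)=\prod_i\exp_{q_i}(u\xi_i)$.
\item[(b)] The quantum trace $t$ belongs to a classical momentum. This momentum embeds $\Ecal$ in $\X$, with
\begin{equation}
\label{eq:minors}
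 e_k\longmapsto\Tr\bigl(G^{\otimes k}A_k\,X_{\bar1}\cdots X_{\bar k}\bigr)\,.
\end{equation}
\item[(c)] If $s=0$, both plane waves separate in $r$ independent variables. For any $s$, after extension of the coefficients to $\CC(\xi_1,\dots,\xi_{r+s})$, both satisfy
\begin{equation*}
 df=\sum_{i=1}^{r+s}d\xi_i\,\frac{\partial_{q_i^2}f}{\partial_{q_i^2}\xi_i}\,,\qquad f\in\Lambda_{r|s}\,.
\end{equation*}
\end{itemize}
\end{Proposition}

\begin{proof}
(a) By (M1), the symmetrizer acts on $\End(W^{\otimes n})$ as $Y\mapsto\sum_\sigma R_\sigma YR_{\sigma^{-1}}$. By (M3), its image is the commutant of the Hecke algebra, and the partial traces over the $U_\lambda$ give
\begin{equation*}
 \X_n\cong\bigoplus_{\lambda\vdash n,\ \lambda_{r+1}\le s}\End(W_\lambda)\,.
\end{equation*}
Left and right multiplications by this commutant commute with the $\Psi_i$. They make the summands simple and pairwise non-isomorphic.

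A braid acts on $\End(U_\lambda)\otimes\End(W_\lambda)$ through the first factor alone. A homogeneous polynomial expression in the $\pi_k$ therefore acts on the summand $\End(W_\lambda)$ by a scalar that depends only on the expression, on $\lambda$ and on $q$. It follows that the relations among the $\pi_k$ depend only on the birank.

We may thus compute $\Ecal$ for the standard $R$ of (M4), with $F$ the flip. Then $V=\End(W)$, and $\Psi^T=\Psi$ under the trace pairing. By (M4), the diagonal matrix units satisfy Eqs.~\eqref{eq:ordered}. By (S), there are $\dim(\Lambda_{r|s})_n$ summands in degree $n$. Proposition~\ref{th:diagonal} proves (a). Counting dimensions shows that, for any $R$ and $F$, $\Ecal_n$ consists of all maps that are scalar on each summand.

(b) By (M2), $t^{\otimes n}$ corresponds to $G^{\otimes n}$, which commutes with the Hecke algebra. Hence $t^{\otimes n}=\Sym_nh_n$ for some $h_n\in\X_n$, and Eq.~\eqref{eq:classical} gives a classical momentum. Since $G^{\otimes n}$ is invertible, $h_n$ has a nonzero component in every summand. So the map $g\mapsto g(h_n)$ is injective on $\Ecal_n$.

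In birank $(k-1|0)$ we have $e_k=0$. Therefore $e_k$ acts by zero on every summand of $\X_k$ except that of the column $(1^k)$. In birank $(0|1)$ we have $e_k=e_1^k$, so these two elements act by the same scalar on the column. The image of $e_k$ is thus the column component of $t^k$, which is~\eqref{eq:minors}.

(c) For $s=0$ use Proposition~\ref{th:criterion}. In general, let $\varrho\in\Lambda$ be the Schur function of the rectangle with $r+1$ rows and $s+1$ columns. It vanishes in $\Lambda_{r|s}$, so $dt\cdot\delta\varrho=0$ by Proposition~\ref{th:universal}. The substitution $\tau$ adds the variable $q^2\zeta$ to the first group in Eq.~\eqref{eq:superE} and the variable $-\zeta$ to the second. The product formula in (S) therefore gives
\begin{equation*}
 \delta\varrho=\prod_{i\le r<j}(\xi_i+\xi_j)\,\prod_{i\le r}(\xi_i-\zeta)\,\prod_{j>r}(q^2\zeta+\xi_j)\,.
\end{equation*}
Over the field of rational functions, this polynomial in $\zeta$ has the simple roots $\zeta_i=\xi_i$ for $i\le r$ and $\zeta_i=-q^{-2}\xi_i$ for $i>r$. At $\zeta=\zeta_i$ the map $\tau$ is the substitution $\xi_i\mapsto q_i^2\xi_i$, and $(q^2-1)\zeta_i=(q_i^2-1)\xi_i$. So $\delta$ becomes the Jackson derivative of base $q_i^2$. Put $d\xi_i:=dt\cdot\prod_{j\ne i}(\zeta-\zeta_j)/(\zeta_i-\zeta_j)$. The chain rule is then the Lagrange expansion of $df=dt\cdot\delta f$.
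\end{proof}

In a reflection equation algebra of rank $r$, the elements~\eqref{eq:minors} are the coefficients of the Cayley-Hamilton identity. The $\xi_i$ are thus the quantum eigenvalues of $X$ \cite{IP,GPeS}, up to a common factor. For quantum Minkowski space we recover Eq.~\eqref{eq:BB}.

\subsection{The number of separated variables}

A more complicated change of coordinates might conceivably separate more variables. The order of $\kappa^2$ rules this out.

\begin{Proposition}
\label{th:bound}
Let $\X$ be a quantum space without zero divisors on which $\kappa^2$ has order at most $r$. Then every separated system $\Lambda_k\to\X$ with independent variables has $k\le r$. If moreover $e_1\in V$, the system comes from a classical momentum.
\end{Proposition}

\begin{proof}
We bound the degree of $e_k$ first from below and then from above.

Let $\psi$ be the plane wave of the system, and let $\varepsilon:\X\to\CC$ be the constant term. Write $\psi'=\psi/\varepsilon(\psi)=\sum_nh'_nu^n$. Then $dh_n'=dt\,h'_{n-1}$ and $\varepsilon(h_n')=0$ for $n\ge1$. As $d$ preserves degrees and annihilates only constants, induction shows that $h'_n$ has no component of degree less than $n$. The same is then true of the coefficient of $u^n$ in
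\begin{equation*}
 \psi'(q^2u)\,\psi'(u)^{-1}=E(w)/\varepsilon(E(w))\,.
\end{equation*}
The component of this series in each $\X_j$ is therefore a polynomial in $w$. So every component of $E(w)$ is divisible by the polynomial $\varepsilon(E(w))$. A complex root $w_0$ of the latter would give $E(w_0)=0$, which contradicts the independence of the $e_j$. Hence $\varepsilon(E)=1$ and $\psi'=\psi$. In particular, $e_k$ has no component of degree less than $k$. If $e_1\in V$, the same induction gives $h_n'\in\X_n$, and Eq.~\eqref{eq:classical} provides the classical momentum.

Let $y\ne0$ be the component of $e_k$ of highest degree $n$. We have just seen that $n\ge k$. Since $D_ie_k^2=(1+q^2)(D_ie_k)\,e_k$, the chain rule gives $d(e_k^2)=(1+q^2)\,de_k\,e_k$, that is, $e_k\,de_k=q^2de_k\,e_k$. The component of degree $2n$ of this equation is $y\,dy=q^2dy\,y$. So $\theta(u)=\exp_q(uy)$ satisfies
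\begin{equation*}
 \partial^\mu\theta=u\,(\partial^\mu y)\,\theta\,.
\end{equation*}
By Eq.~\eqref{eq:Leibniz} and induction, a differential operator of order at most $r$ maps $\theta$ to $Q(u)\theta$, where $Q\in\X[u]$ has degree at most $r$ in $u$. But Eq.~\eqref{eq:qexp} gives
\begin{equation*}
 \kappa^2\theta(u)=\theta(q^{2n}u)=\prod_{j=0}^{n-1}(1+q^{2j}wy)\;\theta(u)\,.
\end{equation*}
The product has degree exactly $n$ in $u$, because $y^n\ne0$. Thus $k\le n\le r$.
\end{proof}

By Propositions~\ref{th:main}, \ref{th:Hermitian} and~\ref{th:matrix}, the bound applies and is attained on every space of Hermitian type and rank $r$, and on every quantum matrix algebra of rank $r$ without zero divisors. In particular, no such system on quantum Minkowski space has three variables.

\section{Solutions of quantum wave equations}
\label{sec:Wave}

Wave functions are understood as formal series in the coordinates.

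\subsection{Rest states}

Let $t=t^\mu x_\mu$ be the linear element of Proposition~\ref{th:Hermitian}, or the quantum trace of a quantum matrix algebra of rank $r$. A rest state of mass $m$ is a solution of $\partial^\mu\psi=\I m\,t^\mu\psi$. Since $\ker d=\CC$, it is determined by its constant term. Setting $u=\I m$, we find
\begin{equation}
\label{eq:rest}
 \psi=\exp_q(\I m\xi_1)\cdots\exp_q(\I m\xi_r)\,.
\end{equation}
On a space of Hermitian type this also equals $\exp_q(\I mx_{\gamma_1})\cdots\exp_q(\I mx_{\gamma_r})$, whose factors in general do not commute.

\subsection{The Klein-Gordon equation in any dimension}

Let $\X$ be quantum Euclidean space of dimension $N\ge3$, or quantum Minkowski space with $N=4$. The rank is two. The braiding has the eigenvalue $q^2$ on traceless symmetric tensors, $-1$ on antisymmetric tensors, and $q^{2-N}$ on the metric. The projector onto the metric is \cite[Eqs.~(2.1), (2.2)]{OZ}
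\begin{equation*}
 P^0(x_\mu\otimes x_\nu)=\frac{\eta_{\mu\nu}\,\eta^{\rho\sigma}}{Z}\,x_\rho\otimes x_\sigma\,,\qquad
 Z=\frac{(q^N-1)(1+q^{2-N})}{q^2-1}\,.
\end{equation*}
Put $x^2=\eta^{\mu\nu}x_\mu x_\nu$ and $p^2=\eta_{\mu\nu}p^\mu p^\nu$.

On $\X_2$ we have $\pi_1*\pi_1=1+\Psi$. The terms of second order in Eq.~\eqref{eq:E} therefore give
\begin{equation*}
 (q^2-1)\,e_2=q^2-\Psi=(q^2-q^{2-N})\,P^0\,.
\end{equation*}
As a map on $\X_2$, the element $x^2p^2$ of $\X\otimes\Pcal$ is $(1+q^{2-N})ZP^0$. Comparing the two expressions, we obtain
\begin{equation}
\label{eq:xiN}
 \xi_++\xi_-=x\cdot p\,,\qquad
 \xi_+\xi_-=\frac{x^2p^2}{(q^{N/2-1}+q^{1-N/2})^2}\,.
\end{equation}
Every symmetric polynomial in these variables obeys Eq.~\eqref{eq:chain}, and
\begin{equation}
\label{eq:KG}
 \psi=\exp_q(\I\xi_+)\exp_q(\I\xi_-)
\end{equation}
satisfies $\partial^\mu\psi=\I p^\mu\psi$. In any representation of the momentum algebra with $p^2=m^2$, it therefore solves
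\begin{equation*}
 \eta_{\mu\nu}\,\partial^\nu\partial^\mu\psi=-m^2\psi\,.
\end{equation*}
For $N=4$ and a unit momentum at rest, Eq.~\eqref{eq:xiN} reduces to Eq.~\eqref{eq:BBvariables}, and rescaling the momentum by $m$ turns Eq.~\eqref{eq:KG} into the massive solution of \cite{BB}. For $p^2=0$ one of the variables vanishes and $\psi=\exp_q(\I\,x\cdot p)$, the light cone plane wave of \cite{Meyer}.

\section{Conclusion}
\label{sec:Conclusion}

Two properties of quantum Minkowski space account for the separation found in \cite{BB}. It is multiplicity free, which makes the coefficients of its plane wave commute. Its squared scaling operator has order two, which makes the plane wave a product of two $q$-exponentials. Neither property is special to dimension four or to the center of the algebra.

The existence of a plane wave alone does not suffice. Take $V=\CC^2$ and $\Psi(x_i\otimes x_j)=q_{ij}\,x_j\otimes x_i$ with $q_{11}=q_{22}=q^2$, $q_{12}=1$ and $q_{21}=q^{-2}$. Then $\exp_q(ux_1)\exp_q(ux_2)=\sum_n h_nu^n$ is a plane wave. It does not separate, because $x_1\otimes x_2\otimes x_1$ has the nonzero coefficient $(q-q^{-1})^2$ in $\Sym_3(h_1h_2-h_2h_1)$. We do not know whether condition (i) of Proposition~\ref{th:main} forces a space to be multiplicity free.

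Proposition~\ref{th:bound} concerns commuting variables whose symmetric functions lie in $\X$. It does not apply to rational functions of the coordinates, nor to ordered monomials in noncommuting variables as in \cite[Proposition~1]{BB}. Whether the entire calculus on a space of higher rank can be separated in that wider sense is left open here.

\appendix

\section{Basic definitions and formulas}
\label{sec:App}

\subsection{Hermitian type}
\label{sec:AppH}

Let $\mathfrak g$ be a complex simple Lie algebra, with long roots normalized by $(\beta,\beta)=2$. Choose a simple root $\alpha_0$ with coefficient one in the highest root. It defines a parabolic subalgebra $\mathfrak l\oplus\mathfrak u$ with abelian nilradical $\mathfrak u$. Let $\Phi$ be the set of roots of $\mathfrak u$ and $r$ the rank of the associated Hermitian symmetric space. The possibilities for $\mathfrak u$ are:
\begin{center}
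\begin{tabular}{ll}
$k\times n$ matrices & $r=\min(k,n)$\\
symmetric $n\times n$ matrices & $r=n$\\
antisymmetric $n\times n$ matrices & $r=\lfloor n/2\rfloor$\\
Euclidean space of dimension $N\ge3$ & $r=2$\\
exceptional spaces of dimension $16$, $27$ & $r=2$, $3$
\end{tabular}
\end{center}

(H1) Give $\mathcal U_q(\mathfrak g)$ the coproduct with $E_i\mapsto E_i\otimes1+K_i\otimes E_i$. Setting the generator $E_{\alpha_0}$ to zero defines a Hopf projection $\mathrm{pr}:\mathcal U_q(\mathfrak l\oplus\mathfrak u)\to\mathcal U_q(\mathfrak l)$. Its coinvariants form a graded subalgebra $\X$ of $\mathcal U_q^+(\mathfrak g)$, with the $\mathcal U_q(\mathfrak l)$-linear braiding $\Psi(a\otimes b)=\mathrm{ad}(\mathrm{pr}\,a_{(1)})b\otimes a_{(2)}$. This algebra is the Nichols algebra of $V=\X_1$ \cite{Rosso,Grabowski}, and we call it the quantum space of Hermitian type. Like $\mathcal U_q(\mathfrak g)$, it has no zero divisors. Since $\mathcal U_q^+(\mathfrak g)\cong\X\otimes\mathcal U_q^+(\mathfrak l)$, the Poincar\'e-Birkhoff-Witt theorem gives $\X_n$ the character of the $n$-th symmetric power of $\mathfrak u$. In particular, $V$ has a weight basis $x_\beta$, $\beta\in\Phi$. The form of the coproduct gives
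\begin{equation}
\label{eq:triangular}
 \Psi(x_\beta\otimes x_{\beta'})=q^{(\beta,\beta')}x_{\beta'}\otimes x_\beta
 +\sum_{\alpha}c^\alpha_{\beta\beta'}\,x_{\beta'+\alpha}\otimes x_{\beta-\alpha}\,,
\end{equation}
where $\alpha$ runs over nonzero sums of positive roots of $\mathfrak l$.

(H2) The $n$-th symmetric power of $\mathfrak u$ is a sum of pairwise non-isomorphic simple $\mathfrak l$-modules, indexed by the partitions of $n$ with at most $r$ parts \cite{Schmid}. Finite dimensional weight modules of $\mathcal U_q(\mathfrak l)$ are semisimple, and the simple ones have the classical characters \cite{Jantzen}. So $\X_n$ decomposes in the same way.

(H3) Order the root lattice lexicographically by the coefficients of the simple roots. Let $\gamma_i$ be the smallest element of $\Phi$ orthogonal to $\gamma_1,\dots,\gamma_{i-1}$. This construction of Harish-Chandra yields exactly $r$ roots, all of them long \cite{Moore,Schmid}.

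\subsection{Quantum matrix algebras}
\label{sec:AppM}

A Hecke symmetry on a finite dimensional space $W$ is a skew invertible operator $R$ on $W\otimes W$ that satisfies the braid relation and $(R-q)(R+q^{-1})=0$. Let $F$ be the flip, $R$ or $R^{-1}$. Let $V$ have as a basis the entries of a square matrix $X$ of size $\dim W$. Put $X_{\bar1}=X\otimes1\otimes\dots\otimes1$ and $X_{\overline{i+1}}=F_iX_{\bar i}F_i^{-1}$. Facts (M1) and (M2) follow from the standard rules for these copies of $X$ and for the quantum trace \cite{IOP,GPS}.

(M1) The map $Y\mapsto\Tr(YX_{\bar1}\cdots X_{\bar n})$, with entries multiplied in the tensor algebra, identifies $\End(W^{\otimes n})$ with $V^{\otimes n}$. Define $\Psi$ by $Y\mapsto RYR$ for $n=2$. Then $\Psi_i$ is $Y\mapsto R_iYR_i$ for every $n$. The reason is that $R_i$ commutes with $X_{\bar j}$ for $j\ne i,i+1$, and that a product of the $F_j$ conjugates $(X_{\bar1},X_{\bar2},R_1)$ to $(X_{\bar i},X_{\overline{i+1}},R_i)$.

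(M2) The quantum trace associated with $F$ is $t=\Tr(GX)$, where $G$ is invertible and $G\otimes G$ commutes with $R$. Under (M1), $G^{\otimes n}$ corresponds to $t^{\otimes n}$.

(M3) The Hecke algebra is semisimple, so $W^{\otimes n}=\bigoplus_{\lambda\vdash n}U_\lambda\otimes W_\lambda$, where the $U_\lambda$ are its simple modules. There is a pair $(r|s)$, the birank, such that $W_\lambda\ne0$ exactly when $\lambda_{r+1}\le s$ \cite{Hai}. By the Schur relations \cite[Ch.~7]{GP}, the map $Y\mapsto\sum_\sigma R_\sigma YR_{\sigma^{-1}}$ vanishes on $\mathrm{Hom}(U_{\lambda'},U_\lambda)$ for $\lambda\ne\lambda'$. On $\End(U_\lambda)$ it is a nonzero multiple of $Y\mapsto\Tr(Y)\,\id$.

(M4) The standard Hecke symmetry of birank $(r|s)$ is a symmetric matrix in the tensor basis built from a basis $v_1,\dots,v_{r+s}$ of $W$. It satisfies $R(v_i\otimes v_i)=\pm q_i\,v_i\otimes v_i$, and $R(v_i\otimes v_j)=\pm v_j\otimes v_i$ for $i<j$.

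By (M1) and (M3), $\ker\Sym_n$ is spanned by the commutators $[R_i,Y]$. The quantum space is therefore the quantum matrix algebra with relations $RX_{\bar1}X_{\bar2}=X_{\bar1}X_{\bar2}R$. For $F=R^{\pm1}$ it is a reflection equation algebra. For the standard $R$ of rank two this is quantum Minkowski space, with the calculus used in \cite{BB} and with $x_0$ proportional to the quantum trace \cite{Meyer,Majid}.

\subsection{Supersymmetric polynomials}

(S) The kernel of the map $\Lambda\to\Lambda_{r|s}$ defined by Eq.~\eqref{eq:superE} is spanned by the Schur functions of the partitions with $\lambda_{r+1}>s$. The Schur function of the rectangle with $r$ rows and $s$ columns is mapped to $\prod_{i\le r<j}(\xi_i+\xi_j)$ \cite{BR}.

\end{document}
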